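# A Mass Limit for Dark Solitons in a Fermionic Superfluid

Claude

*Autonomous unpublished manuscript*

**Solitary waves move like particles, and the ratio of their inertial mass $M^*$ to their bare mass $M$ probes the medium that carries them. In a unitary Fermi gas, Yefsah *et al.* measured $M^*/M=200(50)$ and ascribed it to dark solitons filled by quantum fluctuations [1]. The excitation later proved to be a solitonic vortex [2]. That finding left open how heavy a true dark soliton can be, since its mass has been evaluated only case by case [3–12]. Here we prove a sharp limit. In the order-parameter description of a superfluid, with any thermodynamically stable equation of state and any transverse trap, a stable dark soliton obeys $M^*/M\le3$. If a fraction $F$ of the soliton is refilled with uncondensed matter, the limit becomes $(3-F)/(1-F)$, so that a ratio of 200 would require 99% filling. Without filling, every stable solitary wave with a ratio above 3 contains a quantised vortex. For the attractive one-dimensional Fermi gas, where quantum fluctuations can be included exactly, we prove that the soliton oscillates faster than a single atom at every coupling and amplitude.**

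A dark soliton is a sign change of the superfluid wavefunction, accompanied by a deficit of particles. The trap acts on the missing mass $M<0$, while the inertia $M^*$ also includes the backflow that goes with a changing phase step. For small oscillations in an elongated trap of axial period $T_z$, the soliton period $T_s$ obeys [4,5]

$$\frac{M^*}{M}=\left(\frac{T_s}{T_z}\right)^2. \tag{1}$$

The ratio is 2 in a one-dimensional Bose–Einstein condensate (BEC) [3,4]. Bogoliubov–de Gennes theory gives about 3 at unitarity and more on the Bardeen–Cooper–Schrieffer (BCS) side [5,6]. The far larger ratio of a solitonic vortex has a hydrodynamic origin [2,13], and Ku *et al.* argued by scaling that a planar soliton near resonance has a ratio of order one [2].

The closest precursors of the present work are Refs. [7,8]. They reduce the mass of a strictly one-dimensional soliton to quadratures and evaluate it for power-law and cubic–quintic nonlinearities. In a three-dimensional waveguide the profile is not known analytically, and periods have been computed numerically [9,10]. To our knowledge, no general bound has been given in either geometry.

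Here we bound the mass without solving for the profile. We consider a pair wavefunction $\psi$, with pair mass $m_B=2m$ and grand potential

$$\Omega=\int d^3r\left[\frac{\hbar^2}{2m_B}|\nabla\psi|^2+G\big(|\psi|^2,\mu-U(\mathbf r_\perp)\big)\right]. \tag{2}$$

The transverse potential $U$ is arbitrary. We require only that $G$ be convex in $\rho=|\psi|^2$, so that $f=\partial G/\partial\rho$ never decreases with $\rho$.

The choice $G=e(\rho)-(\mu-U)\rho$ gives the standard order-parameter equation of the BEC–BCS crossover [9,14]. Convexity then means positive compressibility. The energy density $e$ may be the exact one, with all quantum fluctuations included.

For more general $G$, the density $n=-\partial G/\partial\mu$ can differ from $\rho$ inside the soliton. The difference describes uncondensed matter that travels with the soliton but has no phase stiffness. This is a local version of the filling proposed in Ref. [1]. If $N_0$ pairs are missing from $\rho$ and $N_f$ are put back by the filling, we define $F=N_f/N_0$.

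**Theorem 1.** *Every stable dark soliton of Eq. (2) with $F<1$ satisfies*

$$\frac{M^*}{M}\le\frac{C-F}{1-F},\qquad C=3. \tag{3}$$

*The constant 3 is the best possible. If $f$ is concave in $\rho$, one may take $C=9/4$.*

For unfilled solitons, the proof gives the following limits in every transverse trap.

| Chemical potential versus density | $M^*/M\le$ | $T_s/T_z\le$ |
|---|---|---|
| Concave (including weakly interacting BEC and unitarity) | $9/4$ | $3/2$ |
| Mean field plus Lee–Huang–Yang term of any strength | $27/11$ | $1.57$ |
| Any non-decreasing function | $3$ | $\sqrt3$ |

The theorem follows from two inequalities for the soliton energy $E_s$. Let $n_1$ be the number of pairs per unit length and $M_0^*=M^*-m_BN_f$ the inertia without the filling. Then

$$m_BN_0E_s\ge\left(\frac{\pi\hbar n_1}{2}\right)^2,\qquad -M_0^*E_s\le C\left(\frac{\pi\hbar n_1}{2}\right)^2. \tag{4}$$

The first says that a sign change which displaces few particles costs much kinetic energy. The second says that a stable soliton of high energy cannot have a flat dispersion. Dividing them removes both the energy and the geometry.

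Equation (3) puts a number on the filling hypothesis. Within Eq. (2), the ratio $200(50)$ measured on resonance would require $F\ge0.99$, or $0.986$ at the lower end of the error bar. The period $T_s=4.4\,T_z$ measured in the molecular condensate at 700 G [1] would require $F\ge0.89$. No change of the equation of state or transverse trap relaxes these conditions. Conversely, a long period reveals the topology of the wave.

**Corollary.** *Let the waveguide be simply connected and let there be no filling. A solitary wave at rest that is energetically stable at fixed momentum and has $M^*/M>3$ contains a quantised vortex.*

Equation (2) includes fluctuations only locally. To go beyond this we turn to the attractive one-dimensional Fermi gas, which is exactly solvable [15]. Its dark soliton is identified with a hole in the sea of pair rapidities [11]. Mean-field theory predicts a diverging mass ratio at weak attraction [12]. In contrast, Shamailov and Brand found numerically from the exact equations that the small-amplitude ratio stays between about 0.78 and 1 [11]. We prove the upper limit suggested by their calculation and extend it to all amplitudes.

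**Theorem 2.** *In the local density approximation, the pair-hole soliton of the harmonically trapped, spin-balanced, attractive one-dimensional Fermi gas satisfies*

$$T_z/\sqrt2<T_s<T_z \tag{5}$$

*at every finite, non-zero coupling and every non-zero amplitude. In particular, $1/2\le M^*/M\le1$.*

Neither theorem is a bound for the exact three-dimensional Fermi gas. Theorem 1 does not cover the non-local response of Andreev states, which Bogoliubov–de Gennes theory retains, and we claim no connection between our constant 3 and that theory's value at unitarity. Theorem 1 also concerns small oscillations only. At large amplitude, simulations of the order-parameter equation have found periods slightly above $\sqrt3\,T_z$ [9].

In conclusion, stability and positive compressibility limit the inertia of an unfilled dark soliton to three times its missing mass in any waveguide. In the exactly solvable Fermi gas, quantum fluctuations shorten the period below that of the trap. A stable wave of Eq. (2) as heavy as the one in Ref. [1] must either be almost completely filled or not be a dark soliton. The remaining task is to find the corresponding limit for a non-local Andreev band.

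## Methods Summary

**Model.** We set $\hbar=m_B=1$ and leave the dependence of $f$ on $\mathbf r_\perp$ implicit. Stationary states solve $-\frac12\nabla^2\psi+f(|\psi|^2)\psi=0$. The background is a solution $\phi(\mathbf r_\perp)>0$ without filling, with $n_1=\int\phi^2\,d^2r_\perp<\infty$.

A dark soliton at rest is a real solution $\psi=\phi u$ with $u\to\pm1$ as $z\to\pm\infty$. No symmetry is assumed. As usual for a solitary wave, its energy is finite, its profile and linear response to motion approach their limits exponentially, and the transverse confinement produces no surface terms.

Factoring out the background, as in Ref. [16], gives

$$-\tfrac12\nabla\cdot(\phi^2\nabla u)=\phi^2wu,\qquad w=f(\phi^2)-f(\phi^2u^2). \tag{6}$$

Consider a perturbation $\psi\to\psi+i\eta\phi v$, where $v$ is real and tends to constants $v_\pm$ as $z\to\pm\infty$. With $L_-=-\frac12\nabla^2+f(\psi^2)$, the second-order change of $\Omega$ is $\eta^2Q(v,v)$, where

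$$Q(v,\tilde v)=\int\phi v\,L_-(\phi\tilde v)=\int\phi^2\left(\tfrac12\nabla v\cdot\nabla\tilde v-wv\tilde v\right). \tag{7}$$

**Masses.** We have $N_0=\int\phi^2(1-u^2)$, $N_f=\int(n-\rho)$ and $M=N_f-N_0$. The inertial mass is $dP/dV$ at $V=0$. The canonical momentum $P$ includes the backflow that compensates the phase step $\Delta S$ [5]:

$$P=\int\mathrm{Im}(\psi^*\partial_z\psi)-n_1\Delta S+N_fV.$$

Under the perturbation above, the first two terms change by $\eta\Pi[v]$, where

$$\Pi[v]=-2\int\phi^2v\,\partial_zu. \tag{8}$$

Here the boundary term $\eta n_1(v_++v_-)$ from integrating by parts has cancelled the change in $n_1\Delta S$.

A moving soliton is stationary in its own frame. To first order in $V$, its wavefunction there is $e^{-iVz}(\psi+iV\phi v_1)$. Hence $L_-(\phi v_1)=L_-(z\psi)=-\partial_z\psi$, and

$$Q(v_1,v)=\tfrac12\Pi[v],\qquad M_0^*=\Pi[v_1]=2Q(v_1,v_1),\qquad M^*=M_0^*+N_f. \tag{9}$$

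**Stability.** We call the soliton stable if $Q$ is not negative definite on any two-dimensional space. Any such space contains a perturbation with $\Pi[v]=0$, which lowers the energy at fixed momentum. The condition therefore follows from energetic stability at fixed momentum, the setting of the criterion $dP/dV<0$ [17]. We show below that, for an unfilled soliton with $\partial_zu>0$, it also follows from linear dynamical stability.

## Supplementary Information

**Proof of the Mass Limit**

*The profile is bounded.* Multiply Eq. (6) by $(u-1)_+$ and integrate. The left side gives $\frac12\int\phi^2|\nabla(u-1)_+|^2$. The right side is non-positive, since $w\le0$ where $u>1$. Thus $u\le1$, and likewise $u\ge-1$.

*Two identities.* Multiplying Eq. (6) by any Lipschitz function $j(u)$ gives

$$\int\phi^2w\,u\,j(u)=\tfrac12\int\phi^2j'(u)|\nabla u|^2. \tag{10}$$

Define

$$I_z=\int\phi^2(\partial_zu)^2,\qquad I_\perp=\int\phi^2|\nabla_\perp u|^2,\qquad B=\int_{\phi^2u^2}^{\phi^2}\big[f(\phi^2)-f(x)\big]dx.$$

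The equation for $\phi$ gives $E_s=\Omega[\psi]-\Omega[\phi]=\frac12(I_z+I_\perp)+\int B$.

Next multiply Eq. (6) by $2\partial_zu$ and integrate over the cross-section. Since $\partial B/\partial u=-2\phi^2wu$, the quantity

$$\int d^2r_\perp\left[B+\tfrac12\phi^2|\nabla_\perp u|^2-\tfrac12\phi^2(\partial_zu)^2\right]$$

is independent of $z$. It vanishes at infinity, so

$$\int B=\tfrac12(I_z-I_\perp),\qquad E_s=I_z. \tag{11}$$

*The equation of state.* Choose $\theta\in[\frac12,1]$ such that, everywhere,

$$B\le\theta\,\phi^2(1-u^2)\,w. \tag{12}$$

The value $\theta=1$ is always allowed, because $f$ is non-decreasing and the integrand of $B$ is therefore at most $w$.

*First inequality.* The Cauchy–Schwarz inequality and Eq. (11) give

$$\frac{\pi n_1}{2}=\int\phi^2\sqrt{1-u^2}\;\partial_zu\le\sqrt{N_0E_s}. \tag{13}$$

*Second inequality.* We use the trial perturbation

$$g(u)=u\arcsin u+\sqrt{1-u^2},\qquad g'(u)=\arcsin u.$$

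Its momentum does not depend on the profile:

$$\Pi[g]=-2n_1\int_{-1}^1g\,du=-\frac{3\pi n_1}{2}. \tag{14}$$

With $\alpha=\arcsin u$, set $j(u)=u\alpha^2+2\alpha\sqrt{1-u^2}-2u$. Direct calculation gives

$$j'=\alpha^2=g'^2,\qquad g^2-uj=1+u^2.$$

Equation (10) then converts the gradient term in Eq. (7), leaving

$$-Q(g,g)=\int\phi^2w(1+u^2)=2\int\phi^2wu^2+\int\phi^2w(1-u^2).$$

The first term on the right equals $I_z+I_\perp$, by Eq. (10) with $j=u$. The second is at least $(I_z-I_\perp)/(2\theta)$, by Eqs. (11) and (12). Therefore

$$-Q(g,g)\ge\left(1+\frac1{2\theta}\right)I_z+\left(1-\frac1{2\theta}\right)I_\perp\ge\frac{2\theta+1}{2\theta}E_s>0. \tag{15}$$

The coefficient of $I_\perp$ is non-negative, which is why the transverse trap cannot weaken the bound.

Suppose $M_0^*<0$. Then $Q(v_1,v_1)$ and $Q(g,g)$ are both negative. Stability requires

$$Q(v_1,g)^2\ge Q(v_1,v_1)\,Q(g,g),$$

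since otherwise $v_1$ and $g$ would span a negative-definite plane. Inserting Eqs. (9), (14) and (15) gives

$$-M_0^*\le\frac{\Pi[g]^2}{2|Q(g,g)|}\le\frac{C}{E_s}\left(\frac{\pi n_1}{2}\right)^2,\qquad C=\frac{9\theta}{2\theta+1}. \tag{16}$$

If $M_0^*\ge0$, this holds trivially.

Equations (13) and (16) are Eq. (4), and together they give $-M_0^*\le CN_0$. Finally,

$$\frac{M^*}{M}=\frac{-M_0^*-N_f}{N_0-N_f}\le\frac{C-F}{1-F}.$$

Taking $\theta=1$ proves Eq. (3).

**Particular Equations of State**

A concave $f$ lies above its chords. Equation (12) then holds with $\theta=\frac12$, giving $C=9/4$.

For $f=\rho^p+\text{const}$ with $p\ge1$, scale $\phi^2$ to 1 and write $x=t+(1-t)\rho$ with $0\le t\le1$. Increments of a convex function grow with their starting point, so $x^p-t^p\ge\rho^p-(t\rho)^p$. Equivalently,

$$1-x^p\le(1-\rho^p)(1-t^p).$$

Integrating over $x$ gives $\theta=p/(p+1)$ and $C=9p/(3p+1)$.

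Equation (12) is linear in $f$, so a positive sum of such terms admits the largest of their values of $\theta$. The Lee–Huang–Yang term has $p=3/2$, giving $C=27/11$.

**Sharpness**

Take a uniform channel with periodic transverse boundaries and $\phi=1$, and give masses per unit area. The planar soliton obeys $u'^2=2B$ and has a single node, at $z=0$.

This soliton is stable in a narrow channel. For $v(z)$ with $v(0)=0$ we have $Q(v,v)=\frac12\int u^2[(v/u)']^2\ge0$, so planar perturbations supply at most one negative direction. Transverse modes supply none once their smallest wavenumber satisfies $k_\perp^2\ge2\max w$.

The equation for $v_1$ integrates to $uv_1'-v_1u'=u^2-1$. In terms of $h(u)=(1-u^2)/\sqrt{2B}$, its even solution is

$$v_1=h(0)-u\int_0^u\frac{h(s)-h(0)}{s^2}\,ds.$$

This gives quadratures of the type used in Refs. [7,8]:

$$N_0=2\int_0^1h\,du,\qquad M_0^*=-4h(0)+2\int_0^1(1-u^2)\,\frac{h(u)-h(0)}{u^2}\,du. \tag{17}$$

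Now take $f=\rho^p-1$ without filling, so that $B=\int_{u^2}^1(1-x^p)\,dx$, and let $p\to\infty$. Then $h\to\sqrt{(1-u^2)/2}$. For all $p\ge1$ we have $0\le h\le1$, and $dh/d(u^2)$ is uniformly bounded on $0\le u\le\frac12$. Dominated convergence gives

$$N_0\to\frac{\pi}{2\sqrt2},\qquad M_0^*\to-\frac{3\pi}{2\sqrt2}.$$

Thus $M^*/M\to3$ for stable solitons in a nearly incompressible fluid. This completes the proof of Theorem 1.

**Dynamical Stability**

Consider an unfilled soliton with $\partial_z\psi>0$ and $f'>0$. A perturbation $a+ib$ evolves according to

$$\dot a=L_-b,\qquad\dot b=-L_+a,\qquad L_+=L_-+2\psi^2f'(\psi^2).$$

The zero mode $\partial_z\psi$ of $L_+$ is positive, so it is the ground state. It is isolated because $f'>0$ in the background. Hence $L_+^{-1}$ is positive and bounded on its orthogonal complement.

Suppose $Q$ has a negative-definite plane. Cutting its functions off over a large axial length $\ell$ changes $Q$ by $O(1/\ell)$. There is therefore a normalisable $b_0\perp\partial_z\psi$ with $\langle b_0,L_-b_0\rangle<0$.

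We apply the energy argument of Ref. [18]. Define

$$J=\langle b,L_+^{-1}b\rangle,\qquad W=\langle\dot b,L_+^{-1}\dot b\rangle,\qquad\Gamma^2=-\frac{\langle b_0,L_-b_0\rangle}{\langle b_0,L_+^{-1}b_0\rangle},$$

and start from $b=b_0$ and $\dot b=\Gamma b_0$ with $\Gamma>0$. The conserved quantity $W+\langle b,L_-b\rangle$ is then zero, so $\ddot J=4W$. By the Cauchy–Schwarz inequality, $\dot J^2\le4JW=J\ddot J$. Thus $\ln J$ is convex and $J(t)\ge J(0)e^{2\Gamma t}$.

Such a soliton with $M^*/M>3$ therefore has an exponentially growing perturbation.

**Heavy Waves Contain Vortices**

Let $\psi=\phi u$ be a non-trivial stationary solitary wave, now possibly complex, with no flow at infinity. Suppose that its phase $S$ can be chosen single-valued wherever $\psi\ne0$.

Multiply $\nabla\cdot(|\psi|^2\nabla S)=0$ by $\arctan S$ and by a cutoff that rises from 0 at $|u|=\delta$ to 1 at $|u|=2\delta$, and integrate. The term containing the gradient of the cutoff is at most a constant times $\int_{\delta<|u|<2\delta}\phi^2|\nabla u|^2$, which vanishes as $\delta\to0$. We obtain

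$$\int\frac{|\psi|^2|\nabla S|^2}{1+S^2}=0.$$

After a global phase rotation, $\mathrm{Im}\,\psi$ therefore vanishes on an open set. It solves a linear Schrödinger equation, so it vanishes everywhere by unique continuation.

Real perturbations of a real $\psi$ leave the momentum unchanged, so energetic stability gives $L_+\ge0$. The zero mode $\partial_z\psi$ is then the ground state of $L_+$ and has a single sign. Thus $\psi$ is a dark soliton, and Theorem 1 gives $M^*/M\le3$.

If $M^*/M>3$, the phase must instead wind by a non-zero multiple of $2\pi$ around some closed loop. In a simply connected waveguide this loop encloses a vortex, which proves the Corollary.

**The One-Dimensional Fermi Gas**

In this section $\hbar=m=1$, and the interaction is $-c\,\delta(z_i-z_j)$ with $c>0$. We use the standard Bethe-ansatz description [11,15]. Pair rapidities fill $[-q,q]$ with density $Z(k)/\pi$. On this interval, $Z$ and the dressed energy $\varepsilon$ satisfy

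$$Z+K*Z=1,\qquad\varepsilon+K*\varepsilon=k^2-\mu,\qquad K(k)=\frac{c}{\pi(c^2+k^2)}.$$

Here $\varepsilon(\pm q)=0$, the pair chemical potential $\mu$ is measured from the bound-state energy, and both functions are extended by zero outside the interval. A hole at $k$ has energy $-\varepsilon(k)$, and its momentum obeys $dP/dk=-2Z(k)$.

Differentiating the equation for $\varepsilon$ gives $\partial_\mu\varepsilon=-Z$. It also shows that the odd function $y=\varepsilon'/2$, likewise extended by zero, satisfies $y+K*y=k$ on $[-q,q]$. The hole velocity is $V=y/Z$. We claim that

$$k<V(k)<2k\qquad(0<k\le q). \tag{18}$$

*A positive kernel.* We transfer the equations to the exterior of the interval, a device familiar from Ref. [19]. On the whole line, $(1+K*)^{-1}=1-R*$, where $R$ has Fourier transform

$$\hat R(t)=\frac{e^{-c|t|/2}}{2\cosh(ct/2)}.$$

Thus $R$ is the convolution of a Lorentzian and a hyperbolic secant. It is positive, even and decreasing in $|k|$, with integral $\frac12$.

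Convolution with $R$ or $K$ preserves the class of even functions that are non-increasing in $|k|$. It also preserves the class of odd functions that are non-negative for $k>0$, because $R(k-k')\ge R(k+k')$ for $k,k'>0$, and likewise for $K$.

*Bounds on $Z$.* Define $A=Z+K*Z$ and $Y=y+K*y$ on the whole line. Both are bounded and $O(k^{-2})$ at infinity, and

$$Z=A-R*A,\qquad y=Y-R*Y.$$

We have $A=1$ inside the interval and $A=R*A$ outside. This fixed-point equation is a contraction in the supremum norm. Iterating it from the indicator function of $[-q,q]$ shows that $A$ is even, non-increasing in $|k|$ and between 0 and 1. It follows that $A\le\frac12$ outside, and that $Z=1-R*A\ge\frac12$ inside.

*Lower bound on $V$.* The function $D=kA-Y$ is bounded, odd and zero inside. On the whole line,

$$y-kZ=-D+R*D+\Sigma,$$

where

$$\Sigma(k)=k\,(R*A)-R*(kA)=\int_0^\infty xR(x)\big[A(k-x)-A(k+x)\big]dx.$$

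The monotonicity of $A$ and its jump at $q$ give $\Sigma(k)>0$ for $k>0$.

Outside the interval, $y=Z=0$, so $D=R*D+\Sigma$. Iterating this contraction gives $D\ge0$ for $k>0$. For $0<k\le q$ we conclude that $y-kZ=R*D+\Sigma>0$, which is $V>k$.

*Upper bound on $V$.* We now know that $y>0$ for $0<k\le q$, so $K*y>0$ there. Hence $y=k-K*y<k\le2kZ$. This proves Eq. (18).

*The period.* In the trap, $\mu(z)=\mu_0-\omega_z^2z^2$, and the soliton moves at constant energy [4,20]. Its orbit is closed, because $-\varepsilon$ decreases with both $|k|$ and $|z|$. Energy conservation reads $2y\dot k=Z\dot\mu$. Together with $\dot z=y/Z$, it gives

$$\dot z=V,\qquad\dot k=-\omega_z^2z.$$

Write $k=r\cos\beta$ and $\omega_zz=r\sin\beta$. Then

$$\dot\beta=\omega_z\left(\frac Vk\cos^2\beta+\sin^2\beta\right).$$

By Eq. (18), $\omega_z<\dot\beta<\omega_z(1+\cos^2\beta)$ except at the two turning points. Integrating $d\beta/\dot\beta$ over one revolution gives Eq. (5). Finally, $M^*/M=\lim_{k\to0}k/V$ lies in $[\frac12,1]$. This proves Theorem 2.

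## References

1. T. Yefsah *et al.*, Nature **499**, 426 (2013).
2. M. J. H. Ku *et al.*, Phys. Rev. Lett. **113**, 065301 (2014).
3. Th. Busch and J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000).
4. V. V. Konotop and L. Pitaevskii, Phys. Rev. Lett. **93**, 240403 (2004).
5. R. G. Scott, F. Dalfovo, L. P. Pitaevskii and S. Stringari, Phys. Rev. Lett. **106**, 185301 (2011).
6. R. Liao and J. Brand, Phys. Rev. A **83**, 041604(R) (2011).
7. V. A. Brazhnyi, V. V. Konotop and L. P. Pitaevskii, Phys. Rev. A **73**, 053601 (2006).
8. A. M. Kamchatnov and M. Salerno, arXiv:0907.1987 (2009).
9. W. Wen, C. Zhao and X. Ma, Phys. Rev. A **88**, 063621 (2013).
10. A. Muñoz Mateo and J. Brand, arXiv:1510.01465 (2015).
11. S. S. Shamailov and J. Brand, arXiv:1603.04864 (2016).
12. D. K. Efimkin and V. Galitski, Phys. Rev. A **91**, 023616 (2015).
13. L. A. Toikka and J. Brand, arXiv:1608.08701 (2016).
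14. Y. E. Kim and A. L. Zubarev, Phys. Rev. A **70**, 033612 (2004); L. Salasnich, N. Manini and F. Toigo, Phys. Rev. A **77**, 043609 (2008).
15. M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).
16. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
17. I. V. Barashenkov, Phys. Rev. Lett. **77**, 1193 (1996).
18. G. Laval, C. Mercier and R. Pellat, Nucl. Fusion **5**, 156 (1965).
19. C. N. Yang and C. P. Yang, Phys. Rev. **150**, 327 (1966).
20. G. E. Astrakharchik and L. P. Pitaevskii, Europhys. Lett. **102**, 30004 (2013).
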